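\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\git}{/\!\!/}
\newcommand{\Gam}{\widehat{\Gamma}}
\newcommand{\urho}{\underline{\rho}}

\begin{document}

\title{Geometric hives and the periods of polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goncharov and Shen showed that hives, and their analogues for any semisimple group, are the tropicalization of a potential on a space of configurations of decorated flags. They conjectured that this potential is mirror to the space of configurations of flags for the Langlands dual group. We prove a mirror theorem of this kind at the level of $I$-functions, for every group and any number of flags. The integral of the exponentiated potential over the positive configurations is asymptotic, to all orders, to the Gamma class paired with the $I$-function of the polygon space, twisted sectors included. In the anticanonical chambers the two sides are equal and satisfy the same differential equations.
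\end{abstract}

\maketitle

\section{Introduction}
\subsection{Hives and their geometric lifting}
Let $F$ be a labelling of the integer points of a triangle. For each unit rhombus $R$, let $R(F)$ be the sum of $F$ across the short diagonal minus its sum across the long diagonal. The labelling is a \textbf{hive} if every $R(F)$ is nonnegative. Integer hives count tensor product multiplicities for $GL_n$ \cite{KT}. Kamnitzer \cite{K} showed that they are the generic valuations of certain invariants on the components of the fibres of the convolution morphism, and he conjectured a version for $k$-gons.

Goncharov-Shen \cite{GS} proved this conjecture and extended it to all groups. Let $G$ be a complex semisimple group of adjoint type, with maximal torus $T$ of rank $r$, Weyl group $W$ and roots $\Phi$. Let $\ft$ be the real span of the coroots, and fix $k\ge 3$. Let $\Conf_k$ be the space of positive configurations of $k$ decorated flags for the Langlands dual group. It carries a positive function $\cW$, the \textbf{potential}, and a map $\Conf_k\to(\ft^*)^k$ which records the side lengths. The fibres $\Conf_k(x)$ carry a canonical measure $\omega$. The integral tropical points on which $\cW$ is nonnegative index the top-dimensional components of the convolution fibres.

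Goncharov and Shen proposed that $\cW$ itself, and not only its tropicalization, has a meaning: it should be a Landau-Ginzburg mirror of the space of configurations of flags for $G$ \cite[\S1.4]{GS}. The basic period of this model is
\begin{equation*}
Z(x):=\int_{\Conf_k(x)}e^{-\cW}\,\omega .
\end{equation*}
For $G=PGL_n$ and $k=3$ it is an integral over all real labellings with boundary $x$,
\begin{equation}\label{eq:hive}
Z(x)=\int \exp\Big(-\sum_R e^{-R(F)}\Big)\,dF .
\end{equation}

\subsection{Polygon spaces}
Let $X=(G/B)^k$ and identify $H^2_G(X;\R)$ with $(\ft^*)^k$. We label the $T$-fixed points by $w\in W^k$, in such a way that the tangent weights at $w$ are the roots $w_j^{-1}\alpha$, for $\alpha>0$, and $x$ restricts to
\begin{equation*}
x_w:=w_1^{-1}x_1+\dots+w_k^{-1}x_k .
\end{equation*}
The anticanonical class is $2\urho$, where $\urho=(\rho,\dots,\rho)$.

A regular dominant $\lambda\in(\ft^*)^k$ is \textbf{generic} if no $\lambda_w$ lies in a proper subspace spanned by roots. A \textbf{chamber} is a connected component of the set of generic points. It is \textbf{anticanonical} if its closure contains $\urho$. For generic $\lambda$, the \textbf{polygon space}
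\begin{equation*}
L:=X\git_\lambda G
\end{equation*}
is a compact orbifold, possibly empty, of dimension $D=(k-2)|\Phi_+|-r$. It depends only on the chamber. Its inertia stack is $IL=\bigsqcup_s X^s\git G_s$, where $s$ runs over the $W$-orbits of those elements of $T$ whose centralizer $G_s$ has semisimple identity component. Outside of type $A$ there can be twisted sectors, that is, components with $s\neq1$.

On $X^s\git G_s$, the tangent bundle of $L$ splits into eigenbundles with eigenvalues $e^{2\pi i\theta}$, where $0<\theta\le1$. The \textbf{Gamma class} $\Gam\in H^*(IL;\R)$ is the product of $\Gamma(\theta+\delta)$ over the Chern roots $\delta$ of all these bundles. This is the class of \cite{I1}, composed with $s\mapsto s^{-1}$.

We will also need the \textbf{$I$-function} of $L$,
\begin{equation*}
I(x)=\sum_{d\in\ft^k}e^{-\langle x,d\rangle}\,e^x\,I_d,\qquad I_d\in H^*(IL;\R).
\end{equation*}
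It is obtained from the equivariant $J$-function of $X$ by the discrete Fourier transform of \cite{I2} and the abelian/non-abelian rule of \cite{BCK}, with loop parameter $-1$. An explicit definition is given in section \ref{se:I}. We have $I_0=1$, and $\langle\lambda,d\rangle>0$ for all other nonzero terms. Only finitely many terms have $\langle\lambda,d\rangle$ below a given bound.

\subsection{Statement of the main result}
Let $Q^\vee\subset P^\vee\subset\ft$ be the coroot and coweight lattices. Let $\mathcal D$ be the algebra of operators generated by the derivatives in $x$ and by the functions $e^{-\langle x,d\rangle}$, where $d_1,\dots,d_k\in P^\vee$ are congruent modulo $Q^\vee$. In suitable coordinates on $\Conf_k(x)$, the potential is a Laurent polynomial $\cW_x$. We write $\CT$ for the constant term.

\begin{Theorem}\label{th:main}
Let $\lambda$ be generic and let $y\in(\ft^*)^k$. For $x=\tau\lambda+y$ and $\tau\to+\infty$, there is a complete asymptotic expansion
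\begin{equation}\label{eq:main}
Z(x)\ \sim\ \int_{IL}\Gam\cup I(x).
\end{equation}
In particular, $Z(x)=\int_L\Gam\, e^x+O(e^{-c\tau})$ for some $c>0$. Moreover, every element of $\mathcal D$ which annihilates $Z$ annihilates $I$.
\end{Theorem}

\begin{Theorem}\label{th:fano}
Suppose that $\lambda$ is a rational point of an anticanonical chamber.
\begin{enumerate}
\item For each $y$ there is an $N$ such that \eqref{eq:main} is an equality at $x=\sigma\lambda+\theta\urho+y$ whenever $\sigma\ge N$ and $\theta\ge N\sigma$. Here the terms of the series are grouped by the values of $\langle\lambda,d\rangle$ and $\langle\urho,d\rangle$.
\item The functions $Z$ and $I$ have the same annihilator in $\mathcal D$.
\item The coefficient of $1\in H^0(L)$ in $I(x)$ is $\sum_{m\ge0}\frac{(-1)^m}{m!}\CT(\cW_x^m)$.
\end{enumerate}
\end{Theorem}

Thus the single function $Z$ determines the $I$-functions of all the polygon spaces. Those of the anticanonical chambers all generate the same $\mathcal D$-module. The relation between $I$ and the Gromov-Witten invariants of $L$ is a separate question, which we do not settle; see section \ref{se:open}.

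Identities such as \eqref{eq:main} are known as the mirror symmetric Gamma conjecture \cite{GI,AGIS}. They were proved by Iritani \cite{I1} for weak Fano toric orbifolds and by Chow \cite{Cho} for flag varieties. Our proof starts from the Littlewood-Richardson rule for Whittaker functions, which is due to Chhaibi \cite{Ch}. The idea that the Toda system governs the $A$-model of a non-abelian quotient is Teleman's \cite{T}. It is carried out in \cite{PT} under monotonicity and freeness hypotheses, which our quotients generally do not satisfy. The passage from a Mellin-Barnes integral to an $I$-function follows the pattern of the abelian theory \cite{AL}.

\section{Background}

We normalize Lebesgue measure on $\ft^*$ and on $\ft$ so that the root lattice and $P^\vee$ have covolume one. For $\xi\in\ft$, we write
\begin{equation*}
\int_{(\xi)}F:=(2\pi)^{-r}\int_\ft F(\xi+iv)\,dv .
\end{equation*}
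We fix a $W$-invariant inner product on $\ft$ and extend it bilinearly to $\ft_\C$.

\subsection{Configuration spaces}\label{se:conf}
We use three properties of $\Conf_k$. They come from \cite{GS}, from \cite{FG,GS2} for the measure, and from \cite{BZ} for the positivity of the coefficients.

\begin{itemize}
\item[(C1)] There are coordinates $\Conf_k\cong\R_{>0}^D\times(\ft^*)^k$ in which $\omega=\prod dz_i/z_i$ and $\cW$ is a Laurent polynomial with positive coefficients in the $z_i$ and the $e^{\langle x,d\rangle}$, $d\in(P^\vee)^k$.
\item[(C2)] Cutting the polygon along a diagonal identifies $\Conf_k$ with the fibre product over $\ft^*$ of the two smaller spaces. The potential is the sum of the two potentials. The measure is the product of the two measures and of Lebesgue measure on the length of the diagonal. Reversing an edge replaces its length $x_j$ by $-w_0x_j$.
\item[(C3)] Rescaling the decorations gives, for $t>0$, a measure-preserving map $\Conf_k(x)\to\Conf_k(x-2\urho\log t)$ which multiplies $\cW$ by $t$. It multiplies each $z_i$ by a rational power of $t$.
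\end{itemize}

Property (C2) also holds when one flag is undecorated. In that case a diagonal ending at this flag has no length, and the fibre product is an ordinary product. Such a configuration also has a \textbf{weight} $\wt\in\ft^*$, which is additive when we cut along a diagonal ending at the undecorated flag.

\subsection{Whittaker functions}
The positive triangles with one undecorated flag and opposite side $x\in\ft^*$ form the geometric crystal of highest weight $x$ \cite{BK,GS}. Its character is the \textbf{Whittaker function}
\begin{equation*}
\psi_\nu(x):=\int e^{\langle\wt,\nu\rangle-\cW}\,\omega,\qquad\nu\in\ft_\C .
\end{equation*}
Define rational functions $a_\beta(\nu)$ by $a_0=1$, by $a_\beta=0$ for $\beta\notin Q^\vee_+$, and by
\begin{equation}\label{eq:rec}
\big((\beta,\beta)-2(\beta,\nu)\big)\,a_\beta=\sum_{i=1}^r(\alpha_i^\vee,\alpha_i^\vee)\,a_{\beta-\alpha_i^\vee}.
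\end{equation}
By Kim's theorem \cite{Ki}, these are the coefficients of the equivariant $J$-function of $G/B$ at a fixed point. Let
\begin{equation*}
c(\nu):=\prod_{\alpha>0}\Gamma(\alpha(\nu)),\qquad \mu(\nu):=\frac1{|W|}\prod_{\alpha\in\Phi}\Gamma(\alpha(\nu))^{-1}.
\end{equation*}

\begin{Theorem}[\cite{Ha,Wa,R,Ch}]\label{th:whit}
The function $\psi_\nu(x)$ is entire in $\nu$, and for generic $\nu$,
\begin{equation}\label{eq:series}
\psi_\nu(x)=\sum_{w\in W}\sum_{\beta\in Q^\vee_+}c(w\nu)\,a_\beta(w\nu)\,e^{\langle x,w\nu-\beta\rangle}.
\end{equation}
The transform $\hat f(\nu)=\int f(x)\psi_{-\nu}(x)\,dx$ is unitary from $L^2(\ft^*)$ onto the $W$-invariant part of $L^2(i\ft,\mu)$, with inverse $f(x)=\int_{(0)}\hat f(\nu)\psi_\nu(x)\mu(\nu)$. It carries the Toda operator $H=\Delta-\sum_i(\alpha_i^\vee,\alpha_i^\vee)e^{-\langle x,\alpha_i^\vee\rangle}$ to multiplication by $(\nu,\nu)$.
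\end{Theorem}

Note that \eqref{eq:series} gives $\psi_\nu(-w_0x)=\psi_{-\nu}(x)$. The fact that its left side is entire has the following consequence.

\begin{Lemma}\label{th:poles}
The poles of $c\,a_\beta$ are simple and lie on the hyperplanes $\gamma(\nu)=m$, for $\gamma\in\Phi$ and $m\in\Z$. Along such a hyperplane, the residues of
\begin{equation*}
c(w\nu)\,a_\beta(w\nu)\quad\text{and}\quad c(ws_\gamma\nu)\,a_{\beta-mw\gamma^\vee}(ws_\gamma\nu)
\end{equation*}
add up to zero.
\end{Lemma}

\begin{proof}
The hyperplanes $2(\beta,\nu)=(\beta,\beta)$, for nonzero $\beta\in Q^\vee_+$, are distinct, and none of them is a pole of $c$. When we iterate \eqref{eq:rec}, each occurs at most once in each term. So the poles are simple. On a compact set, the factor on the left of \eqref{eq:rec} has modulus at least $(\beta,\beta)/2$ for all but finitely many $\beta$. Hence we may take residues in \eqref{eq:series} term by term.

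Take the residue at a very general point $\nu$ of an affine hyperplane. The result vanishes for all $x$, so the total coefficient of each exponential vanishes. If $w\nu-w'\nu\in Q^\vee$ and $w\ne w'$, then $w^{-1}w'$ fixes the direction of the hyperplane. So it is a reflection $s_\gamma$, and $\gamma(\nu)$ is an integer $m$. Thus on any other hyperplane each residue vanishes. On $\gamma(\nu)=m$, the exponents agree exactly in the stated pairs.
\end{proof}

We will need two estimates. If $|\operatorname{Re}\nu|$ is small, the lower bound $(\beta,\beta)/2$ holds for all $\beta$, and so
\begin{equation}\label{eq:abound}
|a_\beta(\nu)|\le C^{\hgt\beta}/(\hgt\beta)!.
\end{equation}
Let $\|\nu\|=\sum_{\alpha>0}|\operatorname{Im}\alpha(\nu)|$. For $|\operatorname{Re}\nu|$ small, we also have
\begin{equation}\label{eq:psibound}
|\psi_\nu(x)|\le C_x(1+|\nu|)^C\,e^{-\pi\|\nu\|/2}.
\end{equation}
Indeed, \eqref{eq:series}, \eqref{eq:abound} and Stirling's formula give this bound for $\psi_\nu(x)\prod_{\alpha>0}\alpha(\nu)$. The linear factors can be removed one at a time by the maximum principle.

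\subsection{Localization}
Let $u_1,\dots,u_m$ be roots which do not vanish at $\xi\in\ft$. After changing signs, we may assume that $u_i(\xi)>0$. Let $S$ be the push forward of Lebesgue measure under the map $\R_{\ge0}^m\to\ft^*$, $t\mapsto\sum t_iu_i$. Its Laplace transform is $1/\prod u_i$. Away from the proper subspaces spanned by roots, $S$ has a locally polynomial density. For $\eta$ outside these subspaces and $f$ a power series on $\ft$, define
\begin{equation*}
\Res_\xi\Big(\frac f{u_1\cdots u_m}\Big)(\eta):=f(\partial_\eta)S(\eta).
\end{equation*}
This depends only on the fraction, and it vanishes if the $u_i$ do not span $\ft^*$. If it is nonzero, then $\eta$ is a positive combination of a basis of roots which are positive on $\xi$. There are finitely many bases of roots, so there is a $\kappa>0$, depending only on $\eta$, such that
\begin{equation}\label{eq:kappa}
\Res_\xi(\,\cdot\,)\text{ vanishes near the ray }\R_{>0}\eta\text{ unless }\langle\eta,\xi\rangle\ge\kappa|\xi|.
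\end{equation}

Call $p\in\ft$ a \textbf{vertex} if $\Phi_p:=\{\alpha\in\Phi:\alpha(p)\in\Z\}$ spans $\ft^*$. Let $s=\exp(2\pi ip)\in T$, and let $W_s$ be its stabilizer in $W$. Each component of $X^s$ is a product of $k$ flag varieties of $G_s^0$. The Euler class $e^p_w$ of $X^s$ at $w$ is the product of those tangent weights of $X$ which lie in $\Phi_p$. We allow power series in equivariant cohomology, and we use the same notation for a class and its image in a quotient.

\begin{Theorem}[\cite{GLS,JK,M}]\label{th:loc}
Let $x$ be in the chamber of $\lambda$, and suppose that no root in $\Phi_p$ vanishes at $\xi$. For $f\in H_T^*(X^s)$ and $g\in H^*_{G_s}(X^s)$,
\begin{equation*}
\int_{X^s\git T}f\,e^x=\sum_{w\in W^k}\Res_\xi\Big(\frac{f|_w}{e^p_w}\Big)(x_w),
\qquad
\int_{X^s\git G_s}g=\frac1{|W_s|}\int_{X^s\git T}g\prod_{\alpha\in\Phi_p}\alpha .
\end{equation*}
\end{Theorem}

\subsection{The $I$-function}\label{se:I}
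Let $\{a\}\in[0,1)$ denote the fractional part of $a$. For a vertex $p$ and a root $\gamma$, consider the rational function
\begin{equation*}
R^p_\gamma(\nu):=\frac{\Gamma\big(\gamma(p)+\gamma(\nu)\big)}{\Gamma\big(\{\gamma(p)\}+\gamma(\nu)\big)}.
\end{equation*}
This is the usual hypergeometric factor of a line bundle of degree $-\gamma(p)$. For $d\in\ft^k$, define a localized class $I_{p,d}$ on $X^s$ by
\begin{equation}\label{eq:Ipd}
I_{p,d}|_w:=\prod_{\alpha\in\Phi}R^p_\alpha(\nu)^{-1}\ \prod_{j=1}^k\Big(a_{d_j+w_jp}(w_jp+w_jν)\prod_{\alpha>0}R^p_{w_j^{-1}\alpha}(\nu)\Big).
\end{equation}

\begin{Proposition}\label{th:I}
For each $A$, the sum of the $I_{p,d}$ over all $p$ with $\exp(2\pi ip)=s$ and $|p|\le A$ lies in $H^*_{G_s}(X^s)$. Its image in $H^*(X^s\git G_s)$ is independent of $A$ for large $A$.
\end{Proposition}

\begin{proof}
First consider one factor $G/B$ and one degree $d\in\ft$. The corresponding factor of \eqref{eq:Ipd}, multiplied by the equivariant Gamma class of $G/B$ on $(G/B)^s$, is
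\begin{equation*}
h_w(\nu)=e^p_w(\nu)\;c(wp+w\nu)\,a_{d+wp}(wp+w\nu).
\end{equation*}
By Lemma \ref{th:poles}, it is holomorphic at $0$. For $\gamma\in\Phi_p$ we have $e^p_{ws_\gamma}=-e^p_w$ and $d+ws_\gamma p=d+wp-\gamma(p)w\gamma^\vee$. So the same lemma shows that $h_w=h_{ws_\gamma}$ on the hyperplane $\gamma=0$. These are exactly the congruences which define $H^*_T((G/B)^s)$. Since the Gamma class is invertible, the product over $j$ in \eqref{eq:Ipd} lies in $H_T^*(X^s)$.

By the reflection formula, $(R^p_\alpha R^p_{-\alpha})^{-1}$ equals $\pm\alpha(p+\nu)/\alpha(\nu)$ if $\alpha\in\Phi_p$, and $\pm\alpha(p+\nu)$ otherwise. Hence $\Delta_pI_{p,d}\in H_T^*(X^s)$, where $\Delta_p$ is the product of the positive roots in $\Phi_p$. Our sum is $W_s$-invariant. So its product with $\Delta_p$ is anti-invariant under the Weyl group of $\Phi_p$, and is therefore divisible by $\Delta_p$. This proves the first statement.

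Suppose that $\Delta_pI_{p,d}$ has nonzero pairing with some class on $X^s\git T$. Apply Theorem \ref{th:loc} with $\xi$ tending to $-p$. By \eqref{eq:kappa}, there is a $w$ such that every $\beta_j=d_j+w_jp$ lies in $Q^\vee_+$ and
\begin{equation}\label{eq:energy}
\langle\lambda,d\rangle=\langle\lambda,\beta\rangle-\langle\lambda_w,p\rangle\ge\langle\lambda,\beta\rangle+\kappa|p|.
\end{equation}
So $|p|$ is bounded in terms of $d$. The second statement now follows from Theorem \ref{th:loc}, Kirwan surjectivity \cite{Kir} and Poincar\'e duality.
\end{proof}

These images, for the various $s$, are by definition the components of $I_d\in H^*(IL)$. The properties of the $I_d$ stated in the introduction follow from \eqref{eq:energy}.

\section{Proof of the main result}

\subsection{An integral over the spectrum}
We begin with an archimedean analogue of the formula which expresses a tensor product multiplicity as an integral of characters.

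\begin{Proposition}\label{th:spectral}
The function $Z$ is finite and real analytic, and
\begin{equation}\label{eq:spectral}
Z(x)=\int_{(0)}\psi_\nu(x_1)\cdots\psi_\nu(x_k)\,\mu(\nu).
\end{equation}
\end{Proposition}

\begin{proof}
Fix $x_1,\dots,x_{k-1}$, and regard $Z$ as a function of $x_k$. Consider the positive configurations $(A_1,\dots,A_k,B)$, with $B$ undecorated, whose sides $A_jA_{j+1}$ have lengths $x_j$. We integrate $e^{\langle\wt,\nu\rangle-\cW}$ over this space in two ways, using (C2). First we cut along all the diagonals ending at $B$, and then we cut along $A_1A_k$. This gives Chhaibi's rule
\begin{equation*}
\Psi(\nu):=\prod_{j<k}\psi_\nu(x_j)=\int_{\ft^*}Z(x_k)\,\psi_{-\nu}(x_k)\,dx_k .
\end{equation*}
The integral converges absolutely for $\nu\in i\ft$, since it converges for $\nu=0$.

Let $\widetilde Z$ be the right side of \eqref{eq:spectral}. The density $\mu$ grows like $e^{\pi\|\nu\|}$, up to a polynomial. Since $k\ge3$, \eqref{eq:psibound} shows that $\widetilde Z$ converges and that $\Psi\in L^2(\mu)$. So $\widetilde Z\in L^2(\ft^*)$.

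Let $f\ge0$ be smooth with compact support, and let $f_\epsilon=e^{\epsilon H}f$. Then $f_\epsilon\ge0$ by the Feynman-Kac formula, and $\hat f_\epsilon$ has Gaussian decay. So by Fubini's theorem and Theorem \ref{th:whit},
\begin{equation*}
\int Zf_\epsilon=\int_{(0)}\Psi(\nu)\,\hat f_\epsilon(-\nu)\,\mu(\nu)=\int\widetilde Zf_\epsilon .
\end{equation*}
Let $\epsilon\to0$. Fatou's lemma gives $0\le Z\le\widetilde Z$ almost everywhere, so $Z\in L^2$. The same limit then gives $Z=\widetilde Z$ almost everywhere.

In particular, $Z$ is finite somewhere. By (C1), the origin is therefore in the interior of the Newton polytope of $\cW_x$. Hence $Z$ is finite and real analytic everywhere, and \eqref{eq:spectral} holds by continuity.
\end{proof}

\subsection{Moving the contour}
Call a meromorphic function $F$ on $\ft_\C$ \textbf{admissible} if it has the following property. On each tube $|\operatorname{Re}\nu|\le A$, its product with finitely many forms $\alpha(\nu)-m$, where $\alpha\in\Phi$ and $m\in\Z$, is holomorphic and decays exponentially.

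\begin{Lemma}\label{th:contour}
Let $F$ be admissible, and suppose that no root is integral on $\epsilon\in\ft$. Let $\eta=\tau\eta_1+\eta_0$, where $\eta_1$ lies in no proper subspace spanned by roots. Then as $\tau\to+\infty$,
\begin{equation*}
\int_{(\epsilon)}F(\nu)\,e^{\langle\eta,\nu\rangle}\ \sim\ \sum_{p}e^{\langle\eta,p\rangle}\Res_{\epsilon-p}\big(F(p+\,\cdot\,)\big)(\eta),
\end{equation*}
where the sum is over all vertices.
\end{Lemma}

\begin{proof}
Fix a large generic $M$. We work modulo terms bounded by a power of $\tau$ times $e^{\tau(\langle\eta_1,\epsilon\rangle-M)}$. By \eqref{eq:kappa}, only the vertices with $|p-\epsilon|\le M/\kappa$ matter on the right side. Take a tube whose radius is a sufficiently large multiple of $M$.

Expand the reciprocal of the product of linear forms into partial fractions. On our tube, this writes $F$ as a finite sum of terms
\begin{equation*}
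h(\nu)\prod_{i=1}^r\big(u_i(\nu)-m_i\big)^{-n_i},\qquad n_i\ge0 .
\end{equation*}
Here $u_1,\dots,u_r$ is a basis of roots, and $h$ is holomorphic and decays exponentially. It is enough to treat one such term.

Write $\eta_1=\sum b_iu_i$. By hypothesis, every $b_i$ is nonzero. In the coordinates $u_i$, move the $i$th contour a distance $M/|b_i|$, in the direction which decreases $\operatorname{Re}\langle\eta_1,\nu\rangle$. We obtain a sum of terms, in each of which every variable is either on its new contour or has been replaced by a residue. If some variable is on its new contour, the term is negligible.

There remains the residue in all variables, at the point $p$ given by $u_i(p)=m_i$. It occurs exactly when every $n_i$ is positive and $0<b_iu_i(\epsilon-p)<M$ for all $i$. For linearly independent denominators, $\Res_{\epsilon-p}$ is an iterated inverse Laplace transform in one variable. So $e^{\langle\eta,p\rangle}\Res_{\epsilon-p}$ of our term equals this residue if all the $b_iu_i(\epsilon-p)$ are positive, and it vanishes otherwise. It is negligible if one of them exceeds $M$. At any other vertex, the singular factors of our term do not span, so $\Res$ vanishes there.
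\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:psibound}, we may move the contour in \eqref{eq:spectral} to $\epsilon+i\ft$, with $\epsilon$ small and regular. Substituting \eqref{eq:series} gives
\begin{gather*}
Z(x)=\frac1{|W|}\sum_{w\in W^k}\ \sum_{\beta\in(Q^\vee_+)^k}e^{-\langle x,\beta\rangle}\int_{(\epsilon)}F_{w,\beta}(\nu)\,e^{\langle x_w,\nu\rangle},\\
F_{w,\beta}(\nu):=\prod_{\alpha\in\Phi}\Gamma(\alpha(\nu))^{-1}\ \prod_{j=1}^kc(w_j\nu)\,a_{\beta_j}(w_j\nu).
\end{gather*}
Up to polynomial factors and poles, $F_{w,\beta}$ decays like $e^{-(k-2)\pi\|\nu\|/2}$ on every tube. So it is admissible by Lemma \ref{th:poles}. By \eqref{eq:abound}, only finitely many $\beta$ matter to any given exponential order in $\tau$. We apply Lemma \ref{th:contour} to these.

The term indexed by $(w,\beta,p)$ carries the exponential $e^{-\langle x,d\rangle}$, where $d_j=\beta_j-w_jp$. The tangent bundle of $L$ is $TX-\mathfrak g$ in equivariant $K$-theory, and this gives an equivariant lift of $\Gam$. From \eqref{eq:Ipd} and $\Gamma(u)=\Gamma(1+u)/u$, we have
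\begin{equation*}
F_{w,\beta}(p+\nu)=\frac{(\Gam\,I_{p,d})|_w}{e^p_w}\ \prod_{\alpha\in\Phi_p}\alpha(\nu).
\end{equation*}
Now fix $p$ and $d$, and sum over $w$. The vector $\epsilon-p$ does not depend on $w$, so Theorem \ref{th:loc} applies and gives
\begin{equation*}
Z(x)\sim\frac1{|W|}\sum_{d}e^{-\langle x,d\rangle}\sum_p\int_{X^s\git T}\Gam\,I_{p,d}\,e^x\prod_{\alpha\in\Phi_p}\alpha .
\end{equation*}
The $|W|/|W_s|$ conjugates of $s$ contribute equally. So the second formula of Theorem \ref{th:loc} turns this into \eqref{eq:main}.

Derivatives in $x$ only insert polynomials in $w_j\nu-\beta_j$ into the above integrals. Hence for $P\in\mathcal D$,
\begin{equation}\label{eq:PZ}
PZ\sim\int_{IL}\Gam\cup PI .
\end{equation}
Write $PI=\sum e^{-\langle x,d\rangle}e^xI'_d$, and suppose that $PZ=0$. Varying $y$, we see that $\int_{IL}\Gam\,I'_d\,e^x=0$ for all $d$ and all $x$.

We claim that $I'_d$ is supported on one connected component of $IL$. The restriction $I_{p,d}|_w$ vanishes unless $w_jp\equiv-d_j$ modulo $Q^\vee$ for all $j$. After conjugating, we may assume that $w_1=1$. Then $p$ is determined modulo $Q^\vee$. So each $w_j$ is determined modulo the stabilizer of $p+Q^\vee$, which is the Weyl group of $\Phi_p$. This determines $s$ and a component of $X^s$. Neither changes when $d$ is shifted by an exponent allowed in $\mathcal D$, which proves the claim.

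This component of $IL$ is the quotient by $G_s^0$ of a product of its flag varieties. By Kirwan surjectivity, its cohomology is generated by the classes $x$. Since $\Gam$ is invertible, Poincar\'e duality gives $I'_d=0$.
\end{proof}

\subsection{Convergence}
From now on, $\lambda$ is a rational point of an anticanonical chamber. We rescale it so that each $\lambda_j$ lies in the root lattice. Fix $y$, and let $\cW_q$ be the potential at $y-\lambda\log q$. By (C3),
\begin{equation*}
Z\big(x(q,t)\big)=\int e^{-t\cW_q}\,\omega,\qquad x(q,t):=y-\lambda\log q-2\urho\log t .
\end{equation*}

Call a function of $(q,t)$ \textbf{expandable} if, on some region $0<q<q_0$, $0<t<q^N$, it is a finite sum of terms
\begin{equation*}
q^at^b(\log q)^i(\log t)^j\,\phi\big(q^{1/m},(t/q^{N_0})^{1/m}\big).
\end{equation*}
Here $a,b$ are rational, $N_0<N$ is an integer, and $\phi$ is a power series which converges absolutely and uniformly on the region.

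A function is \textbf{constructible} if it is a polynomial in globally subanalytic functions and logarithms of positive ones. We use two facts about such functions. By the preparation theorem \cite{LR}, a constructible function of $(q,t)$ is expandable. By \cite{CM}, if a constructible function is integrable in some of its variables, then the integral is constructible in the others.

\begin{Lemma}\label{th:conv}
For every Laurent polynomial $g(q,z)$, the function $\int g\,e^{-t\cW_q}\,\omega$ is expandable.
\end{Lemma}

\begin{proof}
Let $V(q,v)$ be the integral of $g\,\omega$ over the compact set $\{\cW_q\le1/v\}$. This is a constructible function, and
\begin{equation*}
\int g\,e^{-t\cW_q}\,\omega=\int_0^1e^{-u}\,V(q,t/u)\,du+\int_1^\infty e^{-u}\,V(q,t/u)\,du .
\end{equation*}
The restriction of $e^{-u}$ to $[0,1]$ is globally subanalytic, so the first term is constructible. If $(q,t)$ is in the region where $V$ has its expansion, then so is $(q,t/u)$ for all $u\ge1$. So the second term can be integrated term by term. The coefficients get multiplied by the numbers $\int_1^\infty e^{-u}u^{-b-l/m}(\log u)^j\,du$, which are bounded for $l\ge0$.
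\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fano}, parts (1) and (2)]
Let $P\in\mathcal D$. By (C1), (C3) and Lemma \ref{th:conv}, the function $(PZ)(x(q,t))$ is expandable. Restrict it to a curve $t=cq^{N'}$, with $N'$ large and irrational. Since the chamber is anticanonical, it contains $\lambda+2N'\urho$. So \eqref{eq:PZ} holds along this curve.

Distinct monomials $q^at^b$ remain distinct on the curve, and varying $c$ separates the powers of $\log q$ from those of $\log t$. Hence the convergent expansion of $PZ$ agrees, term by term, with the formal series $\int_{IL}\Gam\cup PI$. For $P=1$ this is part (1).

Now suppose that $PI=0$. Then $(PZ)(x(q,t))$ vanishes on an open set of $(q,t)$. By analyticity, it vanishes at $q=t=1$. Since $y$ was arbitrary, $PZ=0$. The converse is part of Theorem \ref{th:main}.
\end{proof}

\subsection{Constant terms}
For the last statement, we compare the coefficients of the highest power of $\log t$. On the side of the potential we use the standard continuation of Mellin transforms, as in \cite{NP}.

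\begin{proof}[Proof of Theorem \ref{th:fano}, part (3)]
Fix a small $q$. The Mellin transform of $t\mapsto Z(x(q,t))$ is $\Gamma(\zeta)M(\zeta)$, where $M(\zeta)=\int\cW_q^{-\zeta}\,\omega$. Choose a unimodular fan which refines the normal fan of the Newton polytope. It cuts $\R_{>0}^D$ into cubes $(0,1]^D$ in monomial coordinates $z$. On each cube, $\cW_q=z^{-a}U(z)$, where all $a_i>0$ and $U$ is a polynomial which is positive on $[0,1]^D$.

The cube contributes $\int z^{\zeta a}U^{-\zeta}\prod dz_i/z_i$ to $M$. Integration by parts shows that this has poles of order at most $D$. For an integer $m\ge0$, its coefficient of $(\zeta+m)^{-D}$ is $\prod a_i^{-1}$ times the coefficient of $z^{ma}$ in $U^m$. The latter is $\CT(\cW_q^m)$.

So $\Gamma(\zeta)M(\zeta)$ has poles of order $D+1$ only at the points $\zeta=-m$. It follows that the coefficient of $(-\log t)^D/D!$ in the expansion of $Z(x(q,t))$ is
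\begin{equation*}
C\sum_{m\ge0}\frac{(-t)^m}{m!}\CT(\cW_q^m),\qquad C=\sum_{\text{cubes}}\ \prod_ia_i^{-1}>0 .
\end{equation*}

On the other hand, a general point of $X$ has trivial stabilizer, so the twisted sectors have dimension less than $D$. Let $I_d^0$ be the component of $I_d$ in $H^0(L)$. By part (1), the same coefficient equals
\begin{equation*}
\Big(\int_L(2\urho)^D\Big)\sum_dI^0_d\,e^{-\langle x(q,t),d\rangle}.
\end{equation*}
Comparing the coefficients of $q^0t^0$ gives $C=\int_L(2\urho)^D$. Since $y$ was arbitrary, the result follows.
\end{proof}

\section{Examples and a remaining question}
\subsection{The case of hives}
Let $k=3$. For $G=PGL_2$, with side lengths $\ell_1,\ell_2,\ell_3$ satisfying the strict triangle inequalities, $L$ is a point and
\begin{equation*}
Z=I=\exp\big(-e^{-(\ell_1+\ell_2-\ell_3)/2}-e^{-(\ell_1-\ell_2+\ell_3)/2}-e^{-(-\ell_1+\ell_2+\ell_3)/2}\big).
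\end{equation*}

For $G=PGL_3$, a hive has one interior label $u$. The potential is $Ae^{-u}+Be^u$, where $A$ is a sum over six rhombi and $B$ is a sum over three. So $Z=2K_0(2\sqrt{AB})$. For small $AB$, this is close to $-\log(AB)-2\gamma_E$, where $\gamma_E$ is Euler's constant. Far out in a chamber with $L\neq\emptyset$, the first term is the length of the interval of hives, up to an exponentially small error. The second is the Gamma class of $L=\mathbb P^1$.

For $PGL_n$, every vertex $p$ is a coweight. So there are no twisted sectors, and all the exponents $d$ in the expansion of \eqref{eq:hive} lie in $(P^\vee)^3$. This is not visible from the hive polytopes, which can have non-integral vertices \cite{B}.

\subsection{Gromov-Witten invariants}\label{se:open}
Our results fall short of the conjecture of Goncharov-Shen in two ways. First, they concern periods and not categories. Second, the series $I$ is built from the Gromov-Witten invariants of $X$. That it lies on Givental's cone of $L$, and so computes the genus zero invariants of $L$ after a change of variables, is predicted by the reduction conjecture of \cite{I2} together with the abelian/non-abelian correspondence \cite{BCK}. The corresponding statement for quotients of vector spaces, such as quiver moduli, is known \cite{CK,We}. We have not proved it for general $G$, and we have not used it. It is a statement about the $A$-model alone, in which the potential no longer appears.

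\begin{thebibliography}{AGIS}
\bibitem[M]{M} S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus; math.SG/0001002.
\end{thebibliography}

\end{document}
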